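\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newtheorem{algo}{Algorithm}

\newcommand{\F}{\mathbb F_{q^m}}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\Lin}{\mathbb L}
\newcommand{\eps}{\varepsilon}
\newcommand{\cI}{\mathcal I}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cO}{\mathcal O}
\newcommand{\vc}[1]{\mathbf{#1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\rk}{rk}

\title{List and Unique Decoding of Interleaved Gabidulin Codes\\
by Interpolating Twice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

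\begin{abstract}
A short, self-contained proof of the decoding theorem of Wachter-Zeh and Zeh
for interleaved Gabidulin codes is given. Their root-finding step turns out to
be their interpolation problem again, posed for the adjoint polynomials. One
elimination lemma, proved by counting dimensions, therefore performs both steps
and yields the list decoder with the original radius and complexity. The failure
probability of the unique decoder follows from a union bound over the error,
with no randomness assumption on the interpolation polynomials. We obtain the
published bound whenever the elementary dimensions differ by at most one. For
arbitrary dimensions we show that this bound is false, and we supply the missing
term.
\end{abstract}

\section{Introduction}

Gabidulin codes underlie a standard method of error control in random linear
network coding \cite{KK,SKK}. Stacking $s$ codewords gives an \emph{interleaved}
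Gabidulin code, in which most errors well beyond half the minimum distance can
be corrected \cite{LO,SB}.

Wachter-Zeh and Zeh \cite{WZ} introduced a decoder for these codes that
interpolates the received word and then finds the common roots of the
interpolation polynomials. For a code over $\F$ of length $n$ and elementary
dimensions $k_1,\dots,k_s$ with sum $K$, their main result has two parts.
\begin{itemize}
\item \emph{List decoding} \cite[Theorems~1 and~2]{WZ}. For
$\tau<(sn-K+s)/(s+1)$, the roots form an affine space containing every message
whose codeword is within rank distance $\tau$ of the received word. A basis can
be found with $\cO(s^3n^2)$ operations.
\item \emph{Unique decoding} \cite[Theorem~4]{WZ}. For
$\tau=\lfloor(sn-K)/(s+1)\rfloor$ and a random error of rank $t\le\tau$, this
space is a single point except with probability at most
\begin{equation}\label{eq:bound}
4\,q^{-m(s(n-\tau)-K-t+1)}.
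\end{equation}
\end{itemize}

This note gives a simpler proof, based on two observations. First, taking
adjoints reverses composition and turns root-finding into interpolation
(Lemma~\ref{lem:adjoint}). No separate root-finding algorithm is needed, and
neither are monomial orders or normal forms of polynomial matrices. Second, a
spurious root directly produces a vector that is orthogonal to many $q$-powers
of the error values (Lemma~\ref{lem:witness}). The failure probability can then
be counted without analyzing another decoder.

The first part is proved in full. The second part is proved when the $k_i$ differ
by at most one, which includes the usual case of equal dimensions. We do not
prove \eqref{eq:bound} for arbitrary $k_i$, because it is false there
(Example~\ref{ex:counter}). Its derivation in \cite{WZ} assumes that certain
coefficients of the interpolation polynomials are uniformly random.
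Theorem~\ref{thm:general} gives an unconditional replacement, and
Remark~\ref{rem:conditional} recovers the conditional statement.

Section~\ref{sec:prelim} fixes the notation and reviews earlier proofs.
Section~\ref{sec:principle} treats the two steps of the decoder, and
Section~\ref{sec:decoding} derives the list and unique decoding theorems.
Section~\ref{sec:conclusion} concludes.

\section{Preliminaries and Known Approaches}\label{sec:prelim}

\subsection{Definitions and Notations}

Write $[j]=q^j$. For every integer $j$, the map $\alpha\mapsto\alpha^{[j]}$ is an
automorphism of $\F$. Such $q$-powers act on vectors entry by entry, and so do
polynomials. A field operation or a $q$-power in $\F$ counts as one operation.
For a matrix or row vector $\vc A$ over $\F$, let $\rk(\vc A)$ be the dimension
of the $\Fq$-span of its columns. We put $\ip{\vc a}{\vc v}=\sum_j a_jv_j$.

For a sign $\eps=\pm1$, let $\Lin^{\eps}$ be the ring of finite formal sums
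$a=\sum_{j\ge0}a_jx^{[\eps j]}$ with $a_j\in\F$. Its product is composition,
\[
\alpha x^{[i]}\circ\beta x^{[j]}=\alpha\beta^{[i]}x^{[i+j]},
\]
so $\Lin^+$ is the usual ring of linearized polynomials. Let $\deg a$ be the
largest $j$ with $a_j\ne0$, and $\deg0=-\infty$. Degrees add under composition,
so there are no zero divisors. Each $a$ defines an $\Fq$-linear map on $\F$, and
\begin{equation}\label{eq:zeros}
\text{if $\deg a<d$ and $a$ vanishes at $d$ elements independent over $\Fq$,
then $a=0$.}
\end{equation}
Indeed, for $a\neq0$, either $a(x)$ or $a(x)^{[\deg a]}$ is a non-zero ordinary
polynomial of degree less than $q^d$, which cannot have $q^d$ roots.

The \emph{adjoint} of $a\in\Lin^+$ is $a^*=\sum_j a_j^{[-j]}x^{[-j]}\in\Lin^-$.
The map $a\mapsto a^*$ is an additive bijection that preserves degrees, and
\begin{equation}\label{eq:adj}
(a\circ b)^*=b^*\circ a^*,
\end{equation}
since for $a=\alpha x^{[i]}$ and $b=\beta x^{[j]}$ both sides equal
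$\alpha^{[-i-j]}\beta^{[-j]}x^{[-i-j]}$.

\subsection{Interleaved Gabidulin Codes}

\begin{definition}[Messages and Codewords]
Fix $\vc g\in\F^n$ with $\rk(\vc g)=n\le m$, and integers
$1\le k_1,\dots,k_s\le n$ with sum $K$. A \emph{message} is a tuple
$f=(f_1,\dots,f_s)$ with $f_i\in\Lin^+$ and $\deg f_i<k_i$. Its \emph{codeword}
$f(\vc g)\in\F^{s\times n}$ has the rows $f_1(\vc g),\dots,f_s(\vc g)$. These
codewords form the \emph{interleaved Gabidulin code}.
\end{definition}

The received word $\vc r\in\F^{s\times n}$ has the rows $\vc r_1,\dots,\vc r_s$,
and its distance from $f(\vc g)$ is $\rk(\vc r-f(\vc g))$. Probabilities refer to
the channel model of \cite[Section~2.3]{WZ}: the error $\vc r-f(\vc g)$ is
uniform among the matrices of a given rank $t$. We read the ``random'' received
words of \cite[Theorem~4]{WZ} in this sense.

\subsection{Known Approaches}

\subsubsection*{Interpolation and Root-Finding}
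For quadratic-time interpolation, \cite{WZ} refers to the linearized version of
K\"otter's algorithm by Xie, Yan and Suter \cite{XYS}. It then finds the roots by
a recursion on a block triangular system. Bartz and Wachter-Zeh \cite{BW} extract
several interpolation polynomials from that algorithm, using minimality with
respect to a monomial order, and give a faster root-finder for the unique
decoder. Bartz, Jerkovits, Puchinger and Rosenkilde \cite{BJPR} solve both steps
in general, and faster than we do, by developing left and right approximant bases
over skew polynomial rings. Theirs is the closest earlier work in treating the
two steps with a common tool.

The update rule in Lemma~\ref{lem:solve} is K\"otter's, and its bookkeeping is
that of the $\sigma$-bases of Beckermann and Labahn \cite{BL}. The proof of
Theorem~\ref{thm:roots} is the argument of \cite{KK,BW}. The adjoint is the
$q$-reverse of \cite{SK}. Its coefficients are already the unknowns of the
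root-finding system in \cite{WZ}, and Bombar and Couvreur \cite{BC} use it to
make their right-hand side decoder linear. We have not seen it used to reduce
root-finding to the interpolation problem itself.

\subsubsection*{Failure Probability}
The bound \eqref{eq:bound} comes from \cite[Lemma~9]{WZ}, under the randomness
assumption mentioned above. A second route \cite[Theorem~3]{WZ} compares the
decoder with that of Loidreau and Overbeck \cite{LO}, compares the latter with
the syndrome decoder of Sidorenko and Bossert \cite{SB}, and imports their
bounds. Bartz and Puchinger \cite{BP} also go through a Loidreau--Overbeck-like
decoder in the sum-rank metric. The union bound over kernel vectors that we use
is standard; see \cite{SSB,SB,KSH}. Here it is applied to the interpolation
decoder directly.

\section{Principle of Interpolation-Based Decoding}\label{sec:principle}

Throughout, $\tau\ge0$ is an integer with
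\begin{equation}\label{eq:radius}
\tau<\frac{sn-K+s}{s+1}.
\end{equation}
In particular $\tau<n$.

\subsection{Interpolation Step}

\begin{problem}[Interpolation]\label{prob:int}
Given a sign $\eps$, vectors $\vc w_0,\dots,\vc w_s\in\F^N$ with $N\ge1$, and
integers $d_0,\dots,d_s\le n$, find a basis of the $\F$-vector space
\[
\cI^\eps(\vc w_0,\dots,\vc w_s;\,d_0,\dots,d_s)=
\Big\{P\in(\Lin^\eps)^{s+1}:\ \deg P_i<d_i\text{ for all }i,\ \
\sum_{i=0}^sP_i(\vc w_i)=\vc 0\Big\}.
\]
\end{problem}

For a tuple $P$, let $XP=(x^{[\eps]}\circ P_0,\dots,x^{[\eps]}\circ P_s)$.

\begin{lemma}[Solving the Interpolation Problem]\label{lem:solve}
With $\cO(s^2nN)$ operations one can find at most $s+1$ \emph{generators}
$P^{(h)}$ and integers $\delta_h\ge1$ such that the \emph{shifts} $X^jP^{(h)}$,
$0\le j<\delta_h$, form a basis of the space in Problem~\ref{prob:int}.
\end{lemma}

\begin{proof}
Start with the unit tuples $(0,\dots,x,\dots,0)$ and $\delta_i=d_i$. Here and
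later, drop any generator with $\delta_h\le0$. Now impose the $N$ scalar
equations one at a time. Each has the form $\lambda(P)=0$, where $\lambda$ is
$\F$-linear and $\lambda(XP)=\lambda(P)^{[\eps]}$.

Put $\beta_h=\lambda(P^{(h)})$. If all $\beta_h$ vanish, change nothing.
Otherwise choose $p$ with $\beta_p\ne0$ and $\delta_p$ as large as possible,
scale $P^{(p)}$ so that $\beta_p=1$, and update
\[
P^{(h)}\leftarrow P^{(h)}-\beta_hP^{(p)}\quad(h\ne p),\qquad
P^{(p)}\leftarrow XP^{(p)}-P^{(p)},\qquad \delta_p\leftarrow\delta_p-1 .
\]
By the choice of $p$, the new shifts lie in the old space. Together with the old
$P^{(p)}$ they span it, so by counting they form a basis of it. Now $\lambda$
vanishes on all new shifts but not on the old $P^{(p)}$. Hence the new shifts are
a basis of the kernel of $\lambda$ in the old space.

Each equation costs $\cO(s^2n)$ operations, as there are at most $s+1$ generators
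with $\cO(sn)$ coefficients each.
\end{proof}

The \emph{interpolation polynomials} of \cite{WZ} are the elements of
\[
\cQ=\cI^+(\vc g,\vc r_1,\dots,\vc r_s;\ n-\tau,\ n-\tau-k_1+1,\dots,n-\tau-k_s+1),
\]
and the \emph{root space} is
\[
\cR=\Big\{\text{messages }f:\ Q_0+\sum_{i=1}^sQ_i\circ f_i=0
\text{ for all }Q\in\cQ\Big\}.
\]
For every $Q\in\cQ$ and every message $f$, the polynomial
$Q_0+\sum_iQ_i\circ f_i$ has degree less than $n-\tau$.

\begin{theorem}[Close Messages Are Roots]\label{thm:roots}
If $\rk(\vc r-f(\vc g))\le\tau$, then $f\in\cR$.
\end{theorem}

\begin{proof}
Let $Q\in\cQ$ and $F=Q_0+\sum_iQ_i\circ f_i$. The vectors $\vc u\in\Fq^n$ with
$(\vc r-f(\vc g))\vc u^T=\vc 0$ form a space of dimension at least $n-\tau$. For
each of them, $\Fq$-linearity gives
\[
F(\vc g\vc u^T)=\Big(Q_0(\vc g)+\sum_iQ_i(\vc r_i)\Big)\vc u^T=0 .
\]
Since $\vc u\mapsto\vc g\vc u^T$ is injective, \eqref{eq:zeros} gives $F=0$.
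\end{proof}

\subsection{Root-Finding Step}

Let $Q^{(1)},\dots,Q^{(b)}$, with $b\le s+1$, be the generators of $\cQ$ from
Lemma~\ref{lem:solve}. Evaluate their adjoints at $\vc g$ and concatenate:
\begin{equation}\label{eq:w}
\vc w_i=\big(Q_i^{(1)*}(\vc g)\ \big|\ \cdots\ \big|\ Q_i^{(b)*}(\vc g)\big)
\in\F^{bn},\qquad 0\le i\le s.
\end{equation}

\begin{lemma}[Root-Finding Is Interpolation]\label{lem:adjoint}
A message $f$ lies in $\cR$ if and only if
\[
(x,f_1^*,\dots,f_s^*)\in\cI^-(\vc w_0,\dots,\vc w_s;\ 1,k_1,\dots,k_s).
\]
\end{lemma}

\begin{proof}
Put $f_0=x$ and $F_h=\sum_{i=0}^sQ_i^{(h)}\circ f_i$. The shifts of the
generators span $\cQ$, so $f\in\cR$ if and only if all $F_h$ are zero. As
$\deg F_h<n$, by \eqref{eq:zeros} this is equivalent to $F_h^*(\vc g)=\vc 0$ for
all $h$. By \eqref{eq:adj},
$F_h^*(\vc g)=\sum_{i=0}^sf_i^*\big(Q_i^{(h)*}(\vc g)\big)$, which is the $h$-th
block of $\sum_{i=0}^s f_i^*(\vc w_i)$.
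\end{proof}

\section{Decoding Approaches}\label{sec:decoding}

\subsection{List Decoding}

\begin{algo}[Computing the Root Space]\label{alg}\leavevmode
\begin{enumerate}
\item Apply Lemma~\ref{lem:solve} to find generators of $\cQ$.
\item Compute the vectors \eqref{eq:w}, and apply Lemma~\ref{lem:solve} to the
space in Lemma~\ref{lem:adjoint}.
\item Write out the resulting basis. Each first entry is a scalar multiple of
$x$. If all first entries are zero, report $\cR=\emptyset$. Otherwise scale one
basis element to have first entry $x$, and use it to clear the first entries of
the others. Return it as a base point and the others as directions.
\end{enumerate}
\end{algo}

\begin{theorem}[List Decoding]\label{thm:list}
Let $\tau$ satisfy \eqref{eq:radius}. The root space $\cR$ contains every message
whose codeword is within distance $\tau$ of $\vc r$. If it is non-empty, it is an
affine space over $\F$ in the coefficients of $f_1^*,\dots,f_s^*$, of dimension
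at most $K-\min_ik_i$. Algorithm~\ref{alg} finds a point and a basis of it with
$\cO(s^3n^2)$ operations.
\end{theorem}

\begin{proof}
The space $\cQ$ is defined by $n$ linear equations in at least
$(s+1)(n-\tau)-K+s$ unknowns. This number exceeds $n$ by \eqref{eq:radius}, so
there is a non-zero $Q\in\cQ$. By \eqref{eq:zeros}, $Q_0$ cannot be its only
non-zero entry, say $Q_i\ne0$ with $i\ge1$. As there are no zero divisors, the
entry $f_i$ of a root is determined by its other entries. Hence
$|\cR|\le q^{m(K-k_i)}$.

The containment is Theorem~\ref{thm:roots}. The affine structure and the
correctness of the algorithm follow from Lemma~\ref{lem:adjoint}. The two calls
of Lemma~\ref{lem:solve} have $N=n$ and $N\le(s+1)n$, so they cost
$\cO(s^3n^2)$. Computing \eqref{eq:w} and carrying out Step~3 cost
$\cO(s^2n^2)$.
\end{proof}

\subsection{Probabilistic Unique Decoding}

From now on let $\tau=\lfloor(sn-K)/(s+1)\rfloor$. The unique decoder runs
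Algorithm~\ref{alg} and \emph{fails} unless $\cR$ is a single point. Put
\[
\rho_i=n-\tau-k_i,\qquad L=\sum_i\rho_i=s(n-\tau)-K\ge\tau,\qquad
\nu=1+\min_i\rho_i .
\]
Write an error of rank $t\le\tau$ as $\vc r-f(\vc g)=\vc A\vc B$. Here
$\vc B\in\Fq^{t\times n}$ is a basis of its row space over $\Fq$, chosen once for
each such space, and $\vc A\in\F^{s\times t}$ has the rows
$\vc a_1,\dots,\vc a_s$. Given $\vc B$, the matrix $\vc A$ is uniform subject to
$\rk(\vc A)=t$. By Theorem~\ref{thm:roots} we have $f\in\cR$, so the decoder
either returns $f$ or fails.

\begin{lemma}[Witness of a Failure]\label{lem:witness}
Let $\nu\ge1$. If the decoder fails, then there is a vector $\vc v\in\F^t$ with
\begin{equation}\label{eq:orth}
\ip{\vc a_i}{\vc v^{[-j]}}=0\qquad(1\le i\le s,\ \ 1\le j\le\rho_i),
\end{equation}
such that any $\nu$ consecutive $q$-powers of $\vc v$ are linearly independent
over $\F$.
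\end{lemma}

\begin{proof}
Let $f+z\in\cR$ with $z\ne0$. Let $x^{[\mu]}$ be the lowest monomial that occurs
in any entry of $z$, and suppose it occurs in $z_c$. We claim that $\vc a_c$ is
not in the $\F$-span of the vectors $\vc a_i^{[j]}$ with $1\le i\le s$ and
$1\le j\le\rho_i$.

Otherwise we have a relation $\sum_{i=1}^sQ_i(\vc a_i)=\vc 0$ with
$\deg Q_i\le\rho_i$, in which the monomial $x$ occurs in $Q_c$ and in no other
$Q_i$. Put $Q_0=-\sum_iQ_i\circ f_i$. Then $\deg Q_0<n-\tau$ and
\[
Q_0(\vc g)+\sum_iQ_i(\vc r_i)=\sum_iQ_i(\vc a_i)\,\vc B=\vc 0,
\]
so $Q\in\cQ$. Since $f+z$ is a root, $\sum_iQ_i\circ z_i=0$. But $x^{[\mu]}$
occurs in $Q_c\circ z_c$ and in no other summand. This proves the claim.

Hence some $\vc v$ satisfies \eqref{eq:orth} and $\ip{\vc a_c}{\vc v}\ne0$. If
$\vc v,\vc v^{[-1]},\dots,\vc v^{[-\rho_c]}$ were dependent, a suitable $q$-power
of the relation would express $\vc v$ through
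$\vc v^{[-1]},\dots,\vc v^{[-\rho_c]}$, and then $\ip{\vc a_c}{\vc v}=0$. So
these $\rho_c+1\ge\nu$ vectors are independent, and taking $q$-powers preserves
independence.
\end{proof}

\begin{theorem}[Unique Decoding]\label{thm:unique}
Let $k_1,\dots,k_s$ differ by at most one, and let the error be uniform of rank
$t\le\tau=\lfloor(sn-K)/(s+1)\rfloor$. Then the decoder returns the transmitted
message, using $\cO(s^3n^2)$ operations, with probability at least
\[
1-4\,q^{-m(s(n-\tau)-K-t+1)}.
\]
\end{theorem}

\begin{proof}
Let $\rho=\max_i\rho_i$, and call $\vc v\neq\vc 0$ \emph{regular} if
$\vc v^{[-1]},\dots,\vc v^{[-\rho]}$ are linearly independent. The $\rho_i$
differ by at most one and have sum $L\ge0$, so $\nu\ge1$ and $\rho\le\nu$. By
Lemma~\ref{lem:witness}, a failure implies that some regular $\vc v$ satisfies
\eqref{eq:orth}.

First let $\vc A$ be uniform on all of $\F^{s\times t}$. For a fixed regular
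$\vc v$, \eqref{eq:orth} consists of $L$ independent linear equations in $\vc A$,
so it holds with probability $q^{-mL}$. Scalar multiples of $\vc v$ give the same
event, and there are at most $2q^{m(t-1)}$ vectors $\vc v$ up to scaling. The
union of these events thus has probability at most $2q^{-m(L-t+1)}$.

Finally, $\rk(\vc A)<t$ has probability at most
$\sum_{j=0}^{t-1}q^{j-sm}<q^{t-m}\le1/2$, since $t<n\le m$. Conditioning on
$\rk(\vc A)=t$ therefore at most doubles the bound.
\end{proof}

This completes the proof of the main result. The rest of this section shows what
changes when the dimensions are further apart.

\subsection{Arbitrary Elementary Dimensions}

If $\nu\le0$, then the degree constraints force some $Q_i$ with $i\ge1$ to be
zero for all $Q\in\cQ$, and the decoder always fails. In all other cases one
additional term suffices.

\begin{theorem}[Corrected Failure Probability]\label{thm:general}
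Let $k_1,\dots,k_s$ be arbitrary with $\nu=n-\tau-\max_ik_i+1\ge1$. For a uniform
error of rank $t\le\tau$, the decoder fails with probability at most
\[
4\,q^{-m(s(n-\tau)-K-t+1)}+8\,q^{-\nu(m-t+\nu)}.
\]
\end{theorem}

\begin{proof}
Regular witnesses contribute the first term, by the count in the previous proof.
Suppose the witness $\vc v$ of Lemma~\ref{lem:witness} is not regular. Then one
of $\vc v^{[-1]},\dots,\vc v^{[-\rho]}$ depends on its predecessors, so their
span $U$ is closed under $q$-powers. In particular $\dim U\ge\nu$.

Fix an index $i$ with $\rho_i=\rho$. By \eqref{eq:orth}, $\vc a_i$ is orthogonal
to $U$, and hence so are all its $q$-powers. The first $\rk(\vc a_i)$ of these
are independent by \eqref{eq:zeros}, so $\rk(\vc a_i)\le t-\nu$. Thus $\vc a_i$
is orthogonal to some $\nu$-dimensional subspace of $\Fq^t$. There are at most
$4q^{\nu(t-\nu)}$ such subspaces \cite{KK}. A uniform vector in $\F^t$ is
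orthogonal to a given one with probability $q^{-m\nu}$. Conditioning on
$\rk(\vc A)=t$ again at most doubles the resulting bound.
\end{proof}

\begin{example}[The Second Term Is Needed]\label{ex:counter}
Let $s=2$, with any $q$ and any $m\ge n$. In both cases below, \eqref{eq:bound}
equals $4q^{-3m}$.

(a) Let $n=5$, $(k_1,k_2)=(4,1)$ and $t=\tau=1$. With probability $1/(q^m+1)$,
the error has the rows $\alpha\vc b$ and $\vc 0$, where $\alpha\in\F$ and
$\vc b\in\Fq^5$. The first elementary code has codimension one, and by
\eqref{eq:zeros} it contains no vector of rank one. So for any $\vc b'\in\Fq^5$
independent of $\vc b$, it contains $\alpha\vc b-\alpha'\vc b'$ for some
$\alpha'\ne0$. Adding this to the first row of the transmitted codeword gives a
second codeword at distance one from $\vc r$. With probability at least
$1/(q^m+1)>4q^{-3m}$, there is therefore no unique solution for any decoder to
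find.

(b) Let $n=6$, $(k_1,k_2)=(3,1)$ and $t=\tau=2$. These parameters also meet the
condition $\tau\le n-\max_ik_i-1$ mentioned in \cite[Section~2.3]{WZ}. The event
$\vc a_2=\vc 0$ has probability
\[
\frac{(q^m-1)(q^m-q)}{(q^{2m}-1)(q^{2m}-q)}>\tfrac12q^{-2m}>4q^{-3m}.
\]
In this event $\rk(\vc a_1)=2$. Every $Q\in\cQ$ has $\deg Q_1\le1$, and
$Q_1(\vc a_1)=\vc 0$ because $f\in\cR$. So $Q_1=0$ by \eqref{eq:zeros}, and the
decoder fails.

The second term of Theorem~\ref{thm:general} is $8q^{-m}$ in (a) and $8q^{-2m}$
in (b). In both cases it is sharp up to a constant factor.
\end{example}

\begin{remark}[The Conditional Bound]\label{rem:conditional}
Let $d=\dim\cQ$, and form the $d\times s$ matrix of the coefficients of $x$ in
$Q_1,\dots,Q_s$, with $Q$ running through a basis of $\cQ$. In
\cite[Lemma~9]{WZ} this matrix is assumed to be uniformly random. Under that
assumption, \eqref{eq:bound} follows for all dimensions from the proof of
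Lemma~\ref{lem:witness}. A failure gives a non-zero kernel vector of the matrix,
namely the coefficients of $x^{[\mu]}$ in $z_1,\dots,z_s$. By the union bound,
this has probability at most $2q^{-m(d-s+1)}$. Moreover $d\ge L+s-t$, since every
solution of the $t$ equations $\sum_iQ_i(\vc a_i)=\vc 0$ with
$\deg Q_i\le\rho_i$ extends to an element of $\cQ$.
\end{remark}

\section{Conclusion and Outlook}\label{sec:conclusion}

The decoder of Wachter-Zeh and Zeh amounts to running one elimination twice,
once with the Frobenius automorphism and once with its inverse. This proves their
list decoding theorem for all parameters. A direct count proves their failure
bound for equal or nearly equal dimensions, and it gives the correction needed
for other dimensions. It would be interesting to know whether the same reduction
shortens root-finding for interleaved codes in the sum-rank metric.

\begin{thebibliography}{99}

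\bibitem{BJPR} H.~Bartz, T.~Jerkovits, S.~Puchinger, J.~Rosenkilde: Fast decoding
of codes in the rank, subspace, and sum-rank metric. arXiv:2005.09916.

\bibitem{BP} H.~Bartz, S.~Puchinger: Fast decoding of interleaved linearized
Reed--Solomon codes and variants. arXiv:2201.01339.

\bibitem{BW} H.~Bartz, A.~Wachter-Zeh: Efficient interpolation-based decoding of
interleaved subspace and Gabidulin codes. arXiv:1408.1284.

\bibitem{BL} B.~Beckermann, G.~Labahn: A uniform approach for the fast
computation of matrix-type Pad\'e approximants. SIAM J. Matrix Anal. Appl. 15
(1994).

\bibitem{BC} M.~Bombar, A.~Couvreur: Right-hand side decoding of Gabidulin codes
and applications. arXiv:2112.07322.

\bibitem{KK} R.~K\"otter, F.~R.~Kschischang: Coding for errors and erasures in
random network coding. IEEE Trans. Inform. Theory 54 (2008).

\bibitem{KSH} H.~Kurzweil, M.~Seidl, J.~B.~Huber: Reduced-complexity
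collaborative decoding of interleaved Reed--Solomon and Gabidulin codes.
arXiv:1102.3126.

\bibitem{LO} P.~Loidreau, R.~Overbeck: Decoding rank errors beyond the error
correcting capability. Int. Workshop on Algebraic and Combinatorial Coding Theory
(2006).

\bibitem{SSB} G.~Schmidt, V.~R.~Sidorenko, M.~Bossert: Collaborative decoding of
interleaved Reed--Solomon codes and concatenated code designs. arXiv:cs/0610074.

\bibitem{SB} V.~R.~Sidorenko, M.~Bossert: Decoding interleaved Gabidulin codes
and multisequence linearized shift-register synthesis. IEEE Int. Symp. on
Information Theory (2010).

\bibitem{SK} D.~Silva, F.~R.~Kschischang: Fast encoding and decoding of Gabidulin
codes. arXiv:0901.2483.

\bibitem{SKK} D.~Silva, F.~R.~Kschischang, R.~K\"otter: A rank-metric approach to
error control in random network coding. arXiv:0711.0708.

\bibitem{WZ} A.~Wachter-Zeh, A.~Zeh: List and unique error-erasure decoding of
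interleaved Gabidulin codes with interpolation techniques. Des. Codes Cryptogr.
73 (2014); arXiv:1404.6048.

\bibitem{XYS} H.~Xie, Z.~Yan, B.~W.~Suter: General linearized polynomial
interpolation and its applications. arXiv:1104.3886.

\end{thebibliography}

\end{document}
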